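\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Fus}{Fus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
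\newcommand{\pf}{\mathrm{pf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Perverse $\Z_p$-sheaves on the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a reductive group over an algebraically closed field of characteristic $p$, we extend the mod $p$ geometric Satake equivalence of Cass to coefficients in any finite $\Z_p$-algebra. All of the resulting tensor categories are representation categories of a single profinite bialgebra. Over $\mathbb{Q}_p$, and for torsion-free objects over $\Z_p$, the dual object is the toric monoid of Satake parameters, and this remains true for tamely ramified groups. The components of the bialgebra attached to simple coroots are wild abelian Galois groups of $k(\!(z)\!)$ with bounded ramification. As a consequence, if the group is not a torus, the Satake category over a finite $\Z_p$-algebra is the representation category of a flat monoid scheme exactly when $p$ vanishes in that algebra.
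\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, with affine Grassmannian $\Gr$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. For $\ell\neq p$ the geometric Satake equivalence of Mirkovi\'c and Vilonen \cite{MV} is an integral statement. One flat group scheme $\hat G$ over $\Z_\ell$ describes the $L^+G$-equivariant perverse sheaves on $\Gr$ with coefficients in $\mathbb{F}_\ell$, $\Z/\ell^n$, $\Z_\ell$ and $\mathbb{Q}_\ell$.

At the prime $p$, Cass \cite[1.1]{Ca} proved that total cohomology $H=\bigoplus_iR^i\Gamma$ induces a symmetric monoidal equivalence
\begin{equation}\label{cass}
P_{L^+G}(\Gr,\Fp)\xrightarrow{\sim}\Rep_{\Fp}(M_G)
\end{equation}
for an affine monoid scheme $M_G$ over $\Fp$. The simple objects are the shifted constant sheaves on the Schubert varieties $\Gr_{\le\mu}$, for $\mu\in X_*(T)^+$. The later papers \cite{CP,CX,CL} also work with $\Fp$-coefficients.

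Here we extend \eqref{cass} to $p$-adic coefficients. By a \emph{coefficient ring} we mean a commutative $\Z_p$-algebra $\Lambda$ which is finitely generated as a module. For a profinite $\Z_p$-algebra $A$, let $\Rep_\Lambda(A)$ be the category of finitely generated $\Lambda$-modules with a continuous $\Lambda$-linear action of $A$.

\begin{thm}\label{main}
There is a profinite cocommutative $\Z_p$-bialgebra $A_G$, with $A_G/p=\cO(M_G)^\vee$, which has the following property. For every coefficient ring $\Lambda$, convolution makes $P_{L^+G}(\Gr,\Lambda)$ an abelian symmetric monoidal category, and $H$ induces a symmetric monoidal equivalence
$$P_{L^+G}(\Gr,\Lambda)\xrightarrow{\sim}\Rep_\Lambda(A_G).$$
The algebra $A_G$ has orthogonal idempotents $1_\lambda$, indexed by $X_*(T)^+$, such that
$$A_G=\prod_{\lambda\le\mu}A_{\mu\lambda},\qquad A_{\mu\lambda}=1_\mu A_G1_\lambda,\qquad A_{\lambda\lambda}=\Z_p.$$
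\end{thm}

The case $\Lambda=\Fp$ is \eqref{cass}. The substance of this paper is the study of $A_G$. The category in \eqref{cass} is not semisimple in general \cite[6.14]{Ca}. We prove that none of its non-semisimple objects lifts to characteristic zero, and we obtain an explicit dual monoid there. For a finitely generated $\Z_p$-module $N$, let $\IC_\mu(N)$ be the constant sheaf $N$ on $\Gr_{\le\mu}$, shifted by the dimension.

\begin{thm}\label{padic}
Every $p$-torsion-free object of $P_{L^+G}(\Gr,\Z_p)$ is canonically a finite direct sum $\bigoplus_\mu\IC_\mu(N_\mu)$. Thus $H$ identifies the tensor category of such objects with the category of representations of the monoid $\Spec\Z_p[X_*(T)^+]$ on finite free modules. For every finite extension $E/\mathbb{Q}_p$ there is a symmetric monoidal equivalence
$$P_{L^+G}(\Gr,E)\xrightarrow{\sim}\Rep_E\big(\Spec E[X_*(T)^+]\big).$$
\end{thm}

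The same proof applies to twisted affine Grassmannians.

\begin{thm}\label{tame}
Let $\cG$ be a special parahoric model of a connected reductive group over $k(\!(t)\!)$ which splits over a tamely ramified extension. Let $I$ be the inertia group, and let $X_*(T)_I^+$ be the monoid of dominant elements of $X_*(T)_I$. Then Theorem \ref{padic} holds for $L^+\cG$ acting on $\Gr_\cG$, with $X_*(T)_I^+$ in place of $X_*(T)^+$.
\end{thm}

\subsection{Connections with Satake parameters and wild ramification}
The special fiber of the monoid in Theorem \ref{padic} is the quotient of $M_G$ defined by the semisimple objects \cite[7.14]{Ca}. Cass and P\'epin \cite{CP} identified this quotient with the space of mod $p$ Satake parameters and constructed a section of the quotient map. By Theorem \ref{padic}, the rest of $M_G$ is invisible in characteristic zero. It is nevertheless visible modulo every power of $p$. Let $\Gamma$ be the absolute Galois group of $k(\!(z)\!)$, and let $\Gamma^m$ be its $m$th ramification subgroup in the upper numbering.

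\begin{thm}\label{galois}
Let $\alpha$ be a simple root, let $\mu$ and $\lambda=\mu-\alpha^\vee$ be dominant, and put $m=\langle\alpha,\mu\rangle$. Then $A_{\mu\lambda}$ is isomorphic to the maximal abelian pro-$p$ quotient of $\Gamma/\Gamma^m$. Dually, in $P_{L^+G}(\Gr,\Z/p^n)$ we have
$$\Ext^1\big(\IC_\lambda(\Z/p^n),\IC_\mu(\Z/p^n)\big)\cong\{\chi\colon\Gamma\to\Z/p^n \ :\ \operatorname{Swan}(\chi)<m\}.$$
The exponent of $A_{\mu\lambda}$ is the least power of $p$ which is at least $m$.
\end{thm}

The strongest analogue of \cite{MV} would be a flat monoid over $\Z_p$ which describes all coefficient rings at once. This is false, and we can say exactly for which rings \eqref{cass} holds in its original form.

\begin{thm}\label{noflat}
Let $\Lambda$ be a coefficient ring. The following are equivalent.
\begin{enumerate}[{\normalfont (i)}]
\item The functor $H$ lifts to an equivalence $P_{L^+G}(\Gr,\Lambda)\cong\Rep_\Lambda(M)$ for some flat affine monoid scheme $M$ over $\Lambda$.
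\item Either $p\Lambda=0$ or $G$ is a torus.
\end{enumerate}
\end{thm}

We do not compute $A_{\mu\lambda}$ for other pairs $\lambda<\mu$. We also make no claim about a commutativity constraint on torsion objects for ramified groups, or about Witt vector affine Grassmannians.

\subsection{$F$-singularities and perverse $\Z_p$-sheaves}\label{setup}
Theorems \ref{padic} and \ref{tame} follow from a general statement about local cohomology. Let $K$ be a smooth connected affine $k$-group on which $\Gm$ acts by automorphisms, and let $K\rtimes\Gm$ act on a variety $X$. Assume that $K$ has an open orbit $O$ and that an orbit map $K\to O$ has Zariski local sections. Let $Z\subset X$ be closed and $K\rtimes\Gm$-stable. We call a cohomology class on $X$ with support in $Z$ \emph{invariant} if its pullbacks to $K\times X$ along the action and the projection agree.

Let $R$ be a finitely generated, positively graded, strongly $F$-regular domain with $R_0=k$ and dimension $c>0$. Put $S=\Spec R$, with vertex $0$. Let $\iota\colon S\to X$ be a $\Gm$-equivariant morphism such that $\iota^{-1}(Z)=\{0\}$ and $\iota^{-1}(O)\ne\emptyset$.

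\begin{thm}\label{rigid}
If $(e_n)\in\varprojlim_nH^{c+1}_Z(X,\Z/p^n)$ and every $e_n$ is invariant, then $\iota^*e_1=0$.
\end{thm}

The idea of the proof is the following. On $O$ the action of $\Gm$ can be realized by elements of $K$. After clearing denominators, there is a nonzero $f\in R$ such that the action of $1+f\epsilon$ is realized by $K$ near the vertex of $S$, where $\epsilon$ is a variable. The Teichm\"uller lift of $1+f\epsilon$ modulo $p^n$ involves $f^{1/p^{n-1}}$. Invariance for all $n$ therefore forces a local cohomology class to be killed by all $p$-power roots of $f$, and $F$-regularity rules this out. Substitutions of this shape are familiar from the dilatations of Abbes and Saito \cite{AS}.

\subsection{Outline}
Section \ref{secperv} extends the foundations of \cite{Ca} to sheaves killed by a power of $p$. In Section \ref{secwitt} we prove Theorem \ref{rigid}. In Section \ref{secgr} we prove Theorem \ref{main}, by combining the geometric results of \cite{Ca} with the truncated convolution and fusion products of \cite{MV}. Section \ref{secpadic} contains the proofs of Theorems \ref{padic} and \ref{tame}, and Section \ref{secgal} those of Theorems \ref{galois} and \ref{noflat}.

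\section{Perverse $\Z/p^n$-sheaves}\label{secperv}
In this section all schemes are separated and of finite type over $k$. Gabber \cite{Ga} defined the middle perverse $t$-structure on $D^+(X,\Z)$, and on $D^+(X,\Z/p^n)$, by the usual conditions on stalks and costalks. He proved that constructible $\Fp$-complexes are stable under truncation. He also proved that constructible perverse $\Fp$-sheaves have finite length and that their perverse subquotients are constructible; see \cite[\S2]{Ca}. A coherent description of perverse $\Z/p^n$-sheaves is given in \cite{Ba}, but d\'evissage is enough for us.

Let $D^b_c(X)\subset D^+(X,\Z)$ consist of the bounded complexes whose cohomology sheaves are constructible and killed by a power of $p$.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}[{\normalfont (i)}]
\item Perverse $\Z/p^n$-sheaves are the same as perverse objects of $D^+(X,\Z)$ killed by $p^n$.
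\item The $t$-structure restricts to $D^b_c(X)$. Every object of its heart $P(X)$ has finite length, and the simple objects are the simple constructible perverse $\Fp$-sheaves.
\item Smooth pullback, shifted by the relative dimension, is $t$-exact on $D^b_c$, and $P(-)$ satisfies smooth descent.
\item If $Y$ is smooth and connected, shifted pullback $P(X)\to P(Y\times X)$ is fully faithful, and its image is closed under subquotients.
\end{enumerate}
\end{lem}

\begin{proof}
The forgetful functor $u\colon D^+(X,\Z/p^n)\to D^+(X,\Z)$ is conservative and $t$-exact. Its right adjoint, followed by $u$, sends a complex to the fiber of multiplication by $p^n$. On hearts, $u$ therefore has a right adjoint $r$ with $ur\cF=\cF[p^n]$. The counit is invertible on objects killed by $p^n$, and then the unit is invertible by conservativity. This proves (i).

By (i) and Gabber's results, the finite iterated extensions of constructible perverse $\Fp$-sheaves form a Serre subcategory of all perverse sheaves. Since $D^b_c(X)$ is generated by constructible $\Fp$-complexes, (ii) follows. In the same way, the $t$-exactness in (iii) follows from the case of $\Fp$-sheaves \cite[2.15]{Ca}. \'Etale descent holds by \cite[3.2.2, 3.2.4]{BBD}, and smooth covers have sections \'etale locally.

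The functor in (iv) preserves simple objects and is fully faithful on them \cite[3.4]{Ca}. It is injective on $\Ext^1$ because $Y$ has a $k$-point. Induction on length and the five lemma give full faithfulness. An exact fully faithful functor which preserves simple objects has image closed under subquotients, as in \cite[3.5]{Ca}.
\end{proof}

Let a smooth connected group $K$ act on $X$ through $a\colon K\times X\to X$. An object $\cF\in P(X)$ is \emph{equivariant} if $a^*\cF\cong\pr^*\cF$. Part (iv) has the usual formal consequences \cite[\S3]{Ca}. There is a unique such isomorphism which is the identity on $\{1\}\times X$. It satisfies the cocycle condition and commutes with all morphisms. Finally, subquotients of equivariant objects are equivariant.

Now let $Z\subset X$ be a closed subvariety of codimension $c$ in a variety of dimension $d$. Suppose that the shifted constant $\Fp$-sheaves on $X$ and $Z$ are perverse, and consider an extension
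\begin{equation}\label{ext}
0\to(\Z/p^n)_X[d]\to\cQ\to(\Z/p^n)_Z[d-c]\to0 .
\end{equation}
Composing its connecting map with $\Z_Z\to(\Z/p^n)_Z$ gives a class
$$\cl(\cQ)\in H^{c+1}_Z(X,\Z/p^n).$$
This class is additive in $\cQ$ and compatible with morphisms of extensions. It is invariant if $Z$ is $K$-stable and $\cQ$ is equivariant. Conversely,
$$H^{c+1}_Z(X,\Z/p^n)=\Hom_{D^+(X,\Z/p^n)}\big((\Z/p^n)_Z,(\Z/p^n)_X[c+1]\big).$$
Taking cones, we see that every invariant class comes from an equivariant extension. Also, an extension \eqref{ext} which is killed by $p^n$ splits if its class is zero.

\section{Witt vector cohomology of $F$-regular cones}\label{secwitt}
We keep the notation of Section \ref{setup}, and write $\m\subset R$ for the ideal of the vertex.

For a finitely generated $k$-algebra $C$ with perfection $C^\pf$, and an ideal $J\subset C$, put
$$L_n(C,J)=H^c_J\big(W_n(C^\pf)\big).$$
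This group is computed by the \v Cech complex on the Teichm\"uller lifts of generators of $J$. The Artin--Schreier--Witt sequence gives a functorial injection
\begin{equation}\label{asw}
L_n(C,J)/(F-1)\hookrightarrow H^{c+1}_{V(J)}(\Spec C,\Z/p^n).
\end{equation}
Suppose that $C$ is $\Z$-graded and $J$ is homogeneous. Then $W_n(C^\pf)$ is $\Z[1/p]$-graded, where $\sum p^i[a_i]$ has degree $w$ if all the $a_i$ do. Hence $L=L_n(C,J)$ is graded, and $F$ maps $L_w$ bijectively to $L_{pw}$. It follows that
\begin{equation}\label{decomp}
L/(F-1)=L_0/(F-1)\ \oplus\bigoplus_{w\in\Z,\ p\nmid w}L_w ,
\end{equation}
functorially for graded homomorphisms.

Write $L_n=L_n(R,\m)$, and let $\bar h\in L_1$ denote the reduction of $h\in L_n$.

\begin{lem}\label{cone}\leavevmode
\begin{enumerate}[{\normalfont (i)}]
\item The sequence $0\to L_1\xrightarrow{p^{n-1}}L_n\to L_{n-1}\to0$ is exact.
\item If $f\in R$ and $h\in L_1$ are nonzero, then $f^{1/p^i}h\neq0$ for $i\gg0$.
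\item $H^{c+1}_0(S,\Z/p^n)=\bigoplus_{j>0,\ p\nmid j}(L_n)_{-j}$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $R$ is Cohen--Macaulay. So $R^\pf$, and by d\'evissage $W_n(R^\pf)$, has local cohomology only in degree $c$. This proves (i), and it shows that \eqref{asw} is bijective for $(R,\m)$.

For (ii) we may apply a power of $F$ and assume that $h$ comes from $H^c_\m(R)$. By strong $F$-regularity, the map $R\to R^\pf$ sending $1$ to $f^{1/p^i}$ is a colimit of split injections for $i\gg0$. It is thus injective on local cohomology.

The degrees of $H^c_\m(R)$ are bounded above and $F$ acts injectively on this module. Hence $L_1$ vanishes in positive degrees. Taking $f$ homogeneous of positive degree in (ii) shows that it vanishes in degree zero too. The same holds for $L_n$ by (i), and (iii) follows from \eqref{decomp}.
\end{proof}

Let $\cR\subset K\times S\times S$ be the closed subscheme of triples $(g,x,x')$ with $g\iota(x)=\iota(x')$, and let $p_1,p_2\colon\cR\to S$ be the projections. The sets $p_1^{-1}(0)$ and $p_2^{-1}(0)$ are equal because $Z$ is $K$-stable. We call $h\in L_n$ \emph{invariant} if $p_1^*h=p_2^*h$.

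\begin{lem}\label{components}
Let $e\in H^{c+1}_Z(X,\Z/p^n)$ be invariant. Then each component $h_j\in(L_n)_{-j}$ of $\iota^*e$ in Lemma \ref{cone} (iii) is invariant.
\end{lem}

\begin{proof}
The scheme $\cR$ is affine, and $\Gm$ acts on it compatibly with $p_1$ and $p_2$. Pulling back the equation $a^*e=\pr^*e$ gives $p_2^*\iota^*e=p_1^*\iota^*e$. Now apply \eqref{asw} and \eqref{decomp} on $\cR$.
\end{proof}

The next lemma is the main computation. It allows a $\Gm$-action other than the given one.

\begin{lem}\label{dilate}
Let $\theta$ be an action of $\Gm$ on $S$ fixing $0$. Let $h\in L_n$ have degree $-j$ for $\theta$, where $j$ is a positive integer prime to $p$. Let $f\in\m$, and let $S'$ be an open neighborhood of $\{0\}\times\mathbb{A}^1$ in $\Spec R[\epsilon]$ on which $1+f\epsilon$ is invertible. Suppose that the two maps $S'\to S$ given by
$$(x,\epsilon)\mapsto x,\qquad (x,\epsilon)\mapsto\theta(1+f\epsilon)x$$
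pull $h$ back to the same class. Then
$$p^i\,[f]^{1/p^i}\,h=0\qquad\text{for }0\le i<n .$$
\end{lem}

\begin{proof}
By excision, both pullbacks lie in
$$L_n(R[\epsilon],\m R[\epsilon])=\bigoplus_{b\in\Z[1/p]_{\ge0}}L_n\cdot[\epsilon]^b .$$
The second is $[1+f\epsilon]^{-j}$ times the first, so $([1+f\epsilon]^j-1)h=0$. Put $q=p^{n-1}$. In Witt vectors of length $n$ we have
$$[1+f\epsilon]^j=\big(1+[f\epsilon]^{1/q}\big)^{jq}.$$
The coefficient of $[\epsilon]^{1/p^i}$ on the right is $\binom{jq}{q/p^i}[f]^{1/p^i}$. Moreover $\binom{jq}{q/p^i}=jp^i\binom{jq-1}{q/p^i-1}$, and the last binomial coefficient is prime to $p$ by Lucas' theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Choose a section $\kappa$ of $K\to O$ over an open set containing the image of the generic point of $S$. The formula
$$\sigma(s,x)=\kappa(\iota(sx))\,\kappa(\iota(x))^{-1}$$
defines a rational map $\Gm\times S\dashrightarrow K$ which is regular at the generic point of $\{1\}\times S$. It satisfies $\sigma(1,x)=1$ and $\sigma(s,x)\iota(x)=\iota(sx)$. Let $y_1,\dots,y_r$ be generators of $\cO(K)$ which vanish at $1$. Then
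$$\sigma^*y_i=(s-1)\,a_i(s)/b(s),\qquad a_i,b\in R[s],\quad b(1)\ne0 .$$

Choose $0\neq f_0\in\m$ and put $f=b(1)f_0$. We have $b(1+f\epsilon)=b(1)u$ with $u\in1+f_0R[\epsilon]$. The substitution $s=1+f\epsilon$ turns $\sigma^*y_i$ into $f_0\epsilon\,a_i(1+f\epsilon)/u$. Let $S'\subset\Spec R[\epsilon]$ be the open set where $u(1+f\epsilon)$ is invertible. Since $S'$ is integral and $\cR$ is closed in $K\times S\times S$, we obtain a morphism
$$S'\to\cR,\qquad (x,\epsilon)\mapsto\big(\sigma(1+f\epsilon,x),\ x,\ (1+f\epsilon)x\big).$$
Note that $f$ does not depend on $n$.

Let $h_{n,j}\in(L_n)_{-j}$ be the components of $\iota^*e_n$. They are invariant by Lemma \ref{components}, and $\bar h_{n,j}=h_{1,j}$. Lemma \ref{dilate} with $i=n-1$ and Lemma \ref{cone} (i) give $f^{1/p^{n-1}}h_{1,j}=0$ for every $n$. By Lemma \ref{cone} (ii), $h_{1,j}=0$.
\end{proof}

\section{Perverse $\Z_p$-sheaves on the affine Grassmannian}\label{secgr}

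\subsection{Definition of $P_{L^+G}(\Gr,\Lambda)$}
Let $\cC=\cC_G$ be the category of $L^+G$-equivariant objects of $\varinjlim P(X)$, where $X$ runs through the finite unions of Schubert varieties. As usual, $L^+G$ is replaced by a sufficiently large finite type quotient whenever an object is given.

\begin{defn}
An object of $P_{L^+G}(\Gr,\Z_p)$ is a sequence of objects $\cF_n\in\cC$ with isomorphisms $\cF_{n+1}/p^n\cong\cF_n$. We put $H(\cF)=\varprojlim H(\cF_n)$. For a coefficient ring $\Lambda$, an object of $P_{L^+G}(\Gr,\Lambda)$ is such a sequence with an action of the $\Z_p$-algebra $\Lambda$. For $E/\mathbb{Q}_p$ finite, $P_{L^+G}(\Gr,E)=P_{L^+G}(\Gr,\cO_E)[1/p]$.
\end{defn}

For $\Lambda=\Z/p^n$ this is the usual category, by Lemma \ref{basic} (i). Put $d_\mu=\dim\Gr_{\le\mu}$. The parity of $d_\mu$ is constant on each component of $\Gr$. We use the following results of Cass, which hold for every $G$ by \cite[7.12]{Ca}.

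\begin{enumerate}[{\normalfont (C1)}]
\item The simple objects of $P_{L^+G}(\Gr,\Fp)$ are the $\IC_\mu(\Fp)$, and $R\Gamma(\Gr_{\le\mu},\Fp)=\Fp$ \cite[1.5, 6.9]{Ca}.
\item In perverse $\Fp$-sheaves, $\Ext^1(\IC_\lambda(\Fp),\IC_\mu(\Fp))=0$ unless $\lambda<\mu$ \cite[6.12]{Ca}.
\item The convolution maps $\pi\colon\Gr_{\le\mu_\bullet}\to\Gr_{\le\sum\mu_i}$ satisfy $R\pi_*\Fp=\Fp$ \cite[6.5]{Ca}.
\item The same holds for the convolution map onto the Beilinson--Drinfeld Schubert variety $\Gr^{\mu_1,\mu_2}_{\mathbb{A}^2}$. The shifted constant sheaf on this variety is a simple perverse sheaf \cite[1.7, 7.4, 7.5]{Ca}.
\end{enumerate}

\subsection{Fiber functor}

\begin{lem}\label{weights}\leavevmode
\begin{enumerate}[{\normalfont (i)}]
\item The functor $H$ from $\cC$ to finite abelian $p$-groups is exact and faithful.
\item Every $\cF\in\cC$ has a unique subobject $\cF_{\ge\lambda}$ whose composition factors are exactly those of $\cF$ with index $\ge\lambda$. The same is true for $\cF_{>\lambda}$, and both are exact functors of $\cF$.
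\item Put $H_\lambda(\cF)=R^{-d_\lambda}\Gamma(\cF_{\ge\lambda})$. Then $\cF_{\ge\lambda}/\cF_{>\lambda}=\IC_\lambda(H_\lambda(\cF))$ and $H=\bigoplus_\lambda H_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C1) and induction on length, objects supported on a given component have cohomology only in degrees of one parity. So each $R^i\Gamma$ is exact. As $H$ kills no simple object, (i) follows.

On an extension of two non-isomorphic simple objects, multiplication by $p$ factors through a map from the quotient to the subobject, so it is zero. Thus (C2) shows that $\Ext^1_\cC(\IC_\nu(\Fp),\IC_\mu(\Fp))=0$ unless $\nu\le\mu$. We may therefore reorder a composition series so that the factors with index $\ge\lambda$, or those with index $>\lambda$, come first. This gives (ii).

By (C1), morphisms $\IC_\lambda(N)\to\IC_\lambda(N')[i]$ are given by $\Ext^i_\Z(N,N')$. Hence the objects $\IC_\lambda(N)$ are closed under extensions, which proves the first formula in (iii). The map $\bigoplus H_\lambda\to H$ is a morphism of exact functors and is bijective on simple objects, so it is an isomorphism.
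\end{proof}

Define $A_G=\End(H|_\cC)$. This is a profinite $\Z_p$-algebra. Let $1_\lambda\in A_G$ be the projector onto $H_\lambda$, so that $A_{\mu\lambda}=\Hom(H_\lambda,H_\mu)$.

\begin{prop}\label{modules}
The functor $H$ is an equivalence from $\cC$ to finite continuous $A_G$-modules. We have $A_{\mu\lambda}=0$ unless $\lambda\le\mu$, and $A_{\lambda\lambda}=\Z_p$.
\end{prop}

\begin{proof}
Since $H$ is exact and faithful, it is represented by a projective generator of the category of pro-objects of $\cC$. The first claim is then Gabriel's theorem on abelian categories of finite length \cite[Ch. IV, \S4]{Gab}. A morphism $H_\lambda\to H_\mu$ is determined by its values on the objects $\cF_{\ge\lambda}$, and $H_\mu$ vanishes on these unless $\mu\ge\lambda$. An endomorphism of $H_\lambda$ is determined by its values on the objects $\IC_\lambda(N)$, so it is a scalar.
\end{proof}

\subsection{Convolution}\label{secconv}
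We identify $\Gr^r$ with the affine Grassmannian of $G^r$. Over $\Z$, the derived external product of $\IC_\lambda(\Fp)$ and $\IC_\mu(\Fp)$ is $\IC_{(\lambda,\mu)}(\Fp)\oplus\IC_{(\lambda,\mu)}(\Fp)[1]$. By d\'evissage, $\cF\boxtimes^L_\Z\cF'$ lies in perverse degrees $-1$ and $0$ for all $\cF,\cF'\in\cC$. Its perverse cohomology objects are equivariant. Put
$$\cF\boxtimes\cF'={}^pH^0(\cF\boxtimes^L_\Z\cF')\in\cC_{G^2}.$$
This product is symmetric. It is associative and right exact in each variable, because $\boxtimes^L_\Z$ is right $t$-exact on these categories.

\begin{lem}\label{kunneth}
The natural map $H(\cF)\otimes_\Z H(\cF')\to H(\cF\boxtimes\cF')$ is bijective.
\end{lem}

\begin{proof}
We may assume that $\cF$ and $\cF'$ are supported on single components, of parities $a$ and $a'$. Let $\mathcal{K}=\cF\boxtimes^L_\Z\cF'$ and $i\equiv a+a' \pmod 2$. The Tor terms in the K\"unneth formula lie in degrees of the other parity, so $R^i\Gamma(\mathcal{K})$ is the degree $i$ part of $H(\cF)\otimes H(\cF')$. Parity for $G^2$ gives $R^{i+1}\Gamma({}^pH^{-1}\mathcal{K})=0$. Hence the map is injective. It is surjective on simple objects, and therefore surjective in general by right exactness.
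\end{proof}

Let $\cE\in\cC_{G^r}$. Its pullback to $LG^{r-1}\times\Gr$ descends, by equivariance and Lemma \ref{basic} (iii), to a perverse sheaf $\tilde\cE$ on $LG\times^{L^+G}\cdots\times^{L^+G}\Gr$. Here the torsors are replaced by finite type quotients as in \cite[\S6.2]{Ca}. Put $\Conv(\cE)=R\pi_*\tilde\cE$. By (C3),
\begin{equation}\label{convsimple}
\Conv\big(\IC_{(\mu_1,\dots,\mu_r)}(N)\big)=\IC_{\mu_1+\dots+\mu_r}(N).
\end{equation}
Induction on length shows that $\Conv$ is an exact functor $\cC_{G^r}\to\cC$. We define
$$\cF*\cF'=\Conv(\cF\boxtimes\cF').$$

Pushforward along a partial multiplication map commutes with derived twisted products, by proper base change and the projection formula. By (C3) it also commutes with ${}^pH^0$ on the complexes in question. Thus both bracketings of $\cF_1*\cF_2*\cF_3$ are identified with $\Conv(\cF_1\boxtimes\cF_2\boxtimes\cF_3)$. This is the associativity constraint. We also have $\cF*\IC_0(\Z/p^n)=\cF/p^n=\IC_0(\Z/p^n)*\cF$.

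\subsection{Commutativity constraint}

\begin{prop}\label{fusion}
There are natural isomorphisms
$$\cF*\cF'\cong\cF'*\cF,\qquad H(\cF*\cF')\cong H(\cF)\otimes_\Z H(\cF')$$
on $\cC$. For every $n$, they make $P_{L^+G}(\Gr,\Z/p^n)$ a symmetric monoidal category and $H$ a symmetric monoidal functor.
\end{prop}

\begin{proof}
Let $\cE\in\cC_{G^2}$. Pull it back to $\mathbb{A}^2\times\Gr^2$, shift it by $2$, and apply the construction of Section \ref{secconv} to the global convolution diagram \cite[(7.1)]{Ca}. We obtain a complex $\Fus(\cE)$ on the Beilinson--Drinfeld Grassmannian $\Gr_{\mathbb{A}^2}$. Its fiber over the origin is $\Conv(\cE)[2]$. Over the complement $U$ of the diagonal it is the constant family $\cE[2]$ on $U\times\Gr^2$.

By (C4) and induction on length, $\Fus(\cE)$ is perverse and has no composition factor supported over the diagonal. So it is the intermediate extension of its restriction over $U$. The involution of $\Gr_{\mathbb{A}^2}$ which exchanges the two points therefore identifies $\Fus(\cE)$ with $\Fus(\mathrm{sw}^*\cE)$, where $\mathrm{sw}$ exchanges the factors of $\Gr^2$. Restricting to the origin gives the first isomorphism.

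Next push $\Fus(\cE)$ forward to $\mathbb{A}^2$. For simple $\cE$ the result is a shifted constant sheaf, by (C1) and proper base change. For general $\cE$ its cohomology sheaves are therefore local systems. They are constant on $U$, and hence on $\mathbb{A}^2$, since $\pi_1(U)\to\pi_1(\mathbb{A}^2)$ is surjective. Comparing stalks gives $H(\Conv\cE)\cong H(\cE)$. Together with Lemma \ref{kunneth}, this gives the second isomorphism.

The constancy argument also applies to the threefold global convolution product over $\mathbb{A}^3$, whose fibers are $\Fp$-acyclic by (C1) and (C3). Specializing to the origin through either of the partial diagonals $x_1=x_2$ and $x_2=x_3$ gives the same map. Hence $H$ carries the associativity constraint to the standard one. By construction, it carries the commutativity constraint to the flip with the Koszul sign. On components of parities $a$ and $a'$ we multiply the constraint by $(-1)^{aa'}$, which removes this sign. All coherence axioms now hold because $H$ is faithful.
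\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $\cC$ with finite $A_G$-modules by Proposition \ref{modules}. An endomorphism of the bifunctor $(V,V')\mapsto V\otimes_\Z V'$ amounts to compatible images of the elements $1\otimes1\in A_G/J\otimes A_G/J$, where $J$ runs over the open ideals. So the endomorphism ring of this bifunctor is $A_G\hat\otimes_{\Z_p}A_G$. Proposition \ref{fusion} now gives a continuous ring map $A_G\to A_G\hat\otimes A_G$ which is coassociative and cocommutative. Its counit is the projection to $A_{00}=\Z_p$.

Passing to sequences identifies $P_{L^+G}(\Gr,\Z_p)$ with $\Rep_{\Z_p}(A_G)$. Passing to $\Lambda$-module objects gives the equivalence for $\Lambda$, where convolution over $\Lambda$ is the coequalizer of the two actions of $\Lambda$ on $\cF*\cF'$. Finally, $A_G/p$ is the endomorphism bialgebra of $H$ on objects killed by $p$. This is $\cO(M_G)^\vee$ by \eqref{cass}.
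\end{proof}

\section{The $p$-adic Satake equivalence}\label{secpadic}

\subsection{Transversal slices}\label{slices}
To study $A_{\mu\lambda}$ we may assume that the derived group of $G$ is simply connected. Indeed, let $G'\to G$ be a central extension by a torus such that $G'$ has this property. Each component of $\Gr_G$ is the image of a component of $\Gr_{G'}$ under a universal homeomorphism \cite[7.12]{Ca}. The maps of jet groups are Zariski locally trivial torsors under smooth connected groups, so the two notions of equivariance agree by Lemma \ref{basic}. Under this assumption the Schubert varieties are strongly $F$-regular \cite[1.4]{Ca}.

Fix $\lambda<\mu$. Put $X=\Gr_{\le\mu}$ and $Z=\Gr_{\le\lambda}$, and let $K$ be a large jet quotient of $L^+G$. Let $s\in\Gm$ act by the loop rotation $t\mapsto s^{-1}t$. The orbit map $K\to\Gr_\mu$ has a section over the open Iwahori cell, given by a product of affine root groups, and the translates of this cell cover $\Gr_\mu$.

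Let $L^{--}G$ be the kernel of $G(k[t^{-1}])\to G$, and put
$$S=(L^{--}G\cdot t^\lambda)\cap X .$$
We use the standard properties of this slice; see \cite[\S2]{BF} and \cite[\S2.3]{Zh}. It is affine of dimension $c=d_\mu-d_\lambda$. It is contracted to $t^\lambda$ by loop rotation, and it meets $Z$ only at $t^\lambda$. The action map $K\times S\to X$ is smooth. It follows that $K\times S$, and hence $S$, is strongly $F$-regular. As $S$ is connected, it is integral. We are thus in the situation of Section \ref{setup}.

\begin{lem}\label{detect}
Let $\cQ\in\cC$ be an extension of $\IC_\lambda(\Fp)$ by $\IC_\mu(\Fp)$. If $\cl(\cQ)|_S=0$, then $\cQ$ splits.
\end{lem}

\begin{proof}
The object $\cQ$ is killed by $p$. Let $U\subset X$ be the open image of $K\times S$. By invariance, the pullback of $\cl(\cQ)$ to $K\times S$ is zero, so $\cQ$ splits on this smooth cover of $U$. On any smooth $X$-scheme, the shifted pullback of $\IC_\mu(\Fp)$ is simple on each component \cite[1.7]{Ca}. It therefore receives no nonzero map from the pullback of $\IC_\lambda(\Fp)$. Hence splittings are unique, and ours descends to $U$. Neither composition factor of $\cQ$ is supported outside $U$. So $\cQ$ is the intermediate extension of $\cQ|_U$, and it splits.
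\end{proof}

\begin{proof}[Proof of Theorem \ref{padic}]
Let $V\in\Rep_{\Z_p}(A_G)$ be torsion-free. We claim that $A_{\mu\lambda}$ acts by zero whenever $\lambda<\mu$. Suppose not, and take a counterexample with $d_\mu-d_\lambda$ minimal. Some matrix coefficient is then a nonzero continuous homomorphism $\chi\colon A_{\mu\lambda}\to\Z_p$. By minimality it kills $A_{\mu\nu}A_{\nu\lambda}$ for $\lambda<\nu<\mu$. After dividing by a power of $p$, we may assume that $\chi$ is surjective. The formula
\begin{equation}\label{twodim}
a\mapsto\begin{pmatrix}a_{\mu\mu}&\chi(a_{\mu\lambda})\\0&a_{\lambda\lambda}\end{pmatrix}
\end{equation}
defines a continuous representation of $A_G$ on $\Z_p^2$. It corresponds to compatible equivariant extensions $\cQ_n$ of $\IC_\lambda(\Z/p^n)$ by $\IC_\mu(\Z/p^n)$, and $\cQ_1$ is not split. Theorem \ref{rigid}, applied to $e_n=\cl(\cQ_n)$, gives $\cl(\cQ_1)|_S=0$. This contradicts Lemma \ref{detect} and proves the claim.

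Hence $V=\bigoplus_\mu1_\mu V$ as an $A_G$-module, and the summand $1_\mu V$ corresponds to $\IC_\mu(1_\mu V)$. By \eqref{convsimple}, convolution adds the degrees $\mu$. Modules graded by $X_*(T)^+$ are precisely the representations of $\Spec\Z_p[X_*(T)^+]$, which gives the second assertion. For the third, note that every object of $P_{L^+G}(\Gr,\cO_E)$ becomes isomorphic to its torsion-free quotient after inverting $p$.
\end{proof}

\subsection{Ramified groups}

\begin{proof}[Proof of Theorem \ref{tame}]
The $L^+\cG$-orbits on $\Gr_\cG$ are indexed by $X_*(T)^+_I$. Their stabilizers are connected, and their dimensions have constant parity on each component \cite{Ri}. The normalization of a Schubert variety is a universal homeomorphism from a globally $F$-regular variety \cite{FHLR,CL}. These are the only inputs in the proofs of (C1) and (C2) in \cite{Ca}. Statement (C3) is proved for all parahoric groups in \cite{CX}.

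Thus Section \ref{secgr} applies up to the end of Section \ref{secconv}. By \eqref{convsimple} and the K\"unneth formula for constant sheaves, $H$ identifies the sums of objects $\IC_\mu(N)$ monoidally with graded modules. This also gives them a commutativity constraint. It remains to supply the geometry of Section \ref{slices}. Local sections of orbit maps exist as before.

The generic fiber $G$ of $\cG$ is quasi-split. It descends from a split pinned group along $k(\!(u)\!)/k(\!(t)\!)$, where $u^e=t$ and $p\nmid e$. Rotation of $u$ commutes with the descent datum, so it acts on $LG$. We may assume that the facet of $\cG$ lies in the standard apartment. Multiply a power of the rotation by a suitable cocharacter of the maximal split torus. This gives an action of $\Gm$ whose weights are a negative multiple of the Moy--Prasad grading at that facet. The action normalizes $L^+\cG$, fixes the points $t^\lambda$, and has only positive weights on $\Lie LG/\Lie L^+\cG$.

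Let $X=\Gr_{\le\mu}$ and $\lambda<\mu$. On a $\Gm$-stable affine neighborhood of $t^\lambda$ in $X$, choose homogeneous functions $f_1,\dots,f_{d_\lambda}$ which vanish at $t^\lambda$ and restrict to local coordinates on its orbit. Let $S$ be the connected component through $t^\lambda$ of their zero scheme. The tangent space of $S$ at $t^\lambda$ is a subquotient of $\Lie LG/\Lie L^+\cG$. Hence $S$ is contracted to $t^\lambda$, and $S\cap\Gr_{\le\lambda}=\{t^\lambda\}$.

The map $(g,y)\mapsto(y,f_i(g^{-1}y))$ from a neighborhood of $(1,t^\lambda)$ in $K\times X$ to $X\times\mathbb{A}^{d_\lambda}$ is smooth at that point, by the fiberwise criterion over $X$. Its base change along $X\times\{0\}$ is locally the action map $K\times S\to X$. The latter is therefore smooth at $(1,t^\lambda)$, and so everywhere by equivariance. After normalizing $X$ and $S$ we are in the situation of Section \ref{setup}. Lemma \ref{detect} and the proof of Theorem \ref{padic} now apply without change.
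\end{proof}

\section{Extensions and wild ramification}\label{secgal}
We return to the setting of Section \ref{slices}, with $\lambda=\mu-\alpha^\vee$ and $m=\langle\alpha,\mu\rangle\ge2$. No cocharacter lies strictly between $\lambda$ and $\mu$. So \eqref{twodim} identifies
$$E_n:=\Hom_{\mathrm{cts}}(A_{\mu\lambda},\Z/p^n)$$
with the group of extensions of $\IC_\lambda(\Z/p^n)$ by $\IC_\mu(\Z/p^n)$ in $\cC$. All of these extensions are killed by $p^n$. The map
$$\cl|_S\colon E_n\to H^3_0(S,\Z/p^n)$$
is injective on $E_n[p]=E_1$, by Lemmas \ref{detect} and \ref{cone}. It is therefore injective, and we will compute its image.

\subsection{The Kleinian slice}
The slice is a surface singularity of type $A_{m-1}$, as in \cite{MOV}. We need explicit coordinates in characteristic $p$. Let $R=k[x,y,z]/(xy-z^m)$, with $x,y,z$ of degrees $1,m-1,1$. This is a normal toric ring, so it is strongly $F$-regular. Put
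$$Y=\begin{pmatrix}(t^m-z^m)/(t-z)&x\\-y&t-z\end{pmatrix},\qquad D=\diag(t^{m-1},t),$$
so that $\det Y=t^m$. Let $\phi\colon\SL_2\to G$ be the homomorphism attached to $\alpha$, and define
$$\iota(x,y,z)=\phi(YD^{-1})\,t^\lambda\in\Gr .$$

We have $t^\lambda\phi(g)t^{-\lambda}=\phi(DgD^{-1})$. Hence replacing $Y$ by $g_1Yg_2$, with $g_i\in\SL_2(k[\![t]\!])$, translates this point by $\phi(g_1)$. Away from the origin $Y$ is nonzero modulo $t$, so $Y=g_1\diag(t^m,1)g_2$ for such $g_i$, and the point is $\phi(g_1)t^\mu$. Since $YD^{-1}\in L^{--}\SL_2$, the map $\iota$ is a $\Gm$-equivariant morphism into the slice.

As $\phi$ is finite, the point $\iota(x,y,z)$ determines the lattice spanned by the columns of $Y$. The quotient of $k[\![t]\!]^2$ by this lattice has basis $e_1,\dots,t^{m-2}e_1,e_2$. So the lattice contains no nonzero constant vector, and it determines $(x,z)$ and then $y$. Thus $\iota$ is an injective equivariant map of irreducible two-dimensional cones. It is therefore finite and bijective, hence a universal homeomorphism. We may now take $S=\Spec R$.

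The \v Cech complex for the cover $\{x\ne0\}\cup\{y\ne0\}$ shows that $L_n$ is free over $W_n(k)$ on the monomials
\begin{equation}\label{basis}
[x]^a[z]^b,\qquad a,b\in\Z[1/p],\quad b<0,\quad b<-ma .
\end{equation}
Write $v$ for the $p$-adic valuation on $W_n(k)$.

\begin{prop}\label{image}
Under Lemma \ref{cone} (iii), the image of $E_n$ consists of the sums
$$\sum_{j>0,\ p\nmid j}\gamma_j[z]^{-j},\qquad\gamma_j\in W_n(k),$$
such that $jp^{\,n-1-v(\gamma_j)}<m$ whenever $\gamma_j\neq0$.
\end{prop}

\begin{proof}
\emph{The condition is necessary.} Let $h\in(L_n)_{-j}$ be a nonzero component of the class of an extension. It is invariant by Lemma \ref{components}. The element $\alpha^\vee(s)\in K$ acts by $(x,y,z)\mapsto(s^2x,s^{-2}y,z)$. So only monomials with $a=0$ occur in $h$, and $h=\gamma[z]^{-j}$.

Put $s=1+z^{m-1}\epsilon$ and $\theta(s)(x,y,z)=(x,s^my,sz)$. The matrices
$$\begin{pmatrix}1&0\\-y\epsilon&1\end{pmatrix}Y(x,y,z)\qquad\text{and}\qquad Y(x,s^my,sz)$$
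have the same second column and the same determinant. Where $x\ne0$, they therefore differ by right multiplication by an element of $L^+\SL_2$. By density,
$$\phi\begin{pmatrix}1&0\\-y\epsilon&1\end{pmatrix}\iota(x,y,z)=\iota\big(\theta(s)(x,y,z)\big)$$
everywhere. Thus Lemma \ref{dilate} applies with $f=z^{m-1}$. For $i=n-1-v(\gamma)$ it gives $p^{n-1}[z]^{(m-1)/p^i-j}=0$ in $L_n$. By \eqref{basis} this means that $jp^i\le m-1$.

\emph{The condition is sufficient.} Choose a character $\omega$ of $T$ which pairs to $1$ with $\alpha^\vee$ and to $0$ with the other simple coroots. Let $V$ be the simple $G$-module of lowest weight $-\omega$. Every other weight of $V$ is $\ge-\omega+\alpha$. Hence $t^{\langle\omega,\mu\rangle}t^\mu$ preserves $V[\![t]\!]$, and modulo $t^m$ it is the projector onto the lowest weight line. The assignment
$$g\mapsto\text{image of }t^{\langle\omega,\mu\rangle}g\,V[\![t]\!]\text{ in }V[t]/t^m$$
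therefore defines a $K$-equivariant invertible $\cO[t]/t^m$-module $\mathcal{M}$ on $\Gr_\mu$.

The lowest weight vector generates the standard representation of $\SL_2$. So on $S\setminus\{0\}$ the module $\iota^*\mathcal{M}$ is the image of $Y$ modulo $t^m$. It is generated by the first column where $y\ne0$ and by the second column where $x\ne0$. On the overlap, the first column is the second multiplied by
\begin{equation}\label{transition}
(y/z)\,(1-t/z)^{-1}.
\end{equation}

Let $0\neq\gamma\in W_n(k)$ and $r=n-v(\gamma)$, and suppose that $jp^{r-1}<m$. Dividing by the constant term maps $(\cO[t]/t^m)^\times$ to the group of big Witt vectors of length $m-1$. Apply the Frobenius operator $F_j$, and then project to the $p$-typical Witt vectors of length $r$. The inequality ensures that this is defined. We obtain a homomorphism
$$\psi\colon(\cO[t]/t^m)^\times\to W_r\cO,\qquad\psi(1-at)=[a]^j .$$
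Applying $\gamma\psi$ to the class of $\mathcal{M}$ gives an invariant element of $H^1(\Gr_\mu,W_n\cO^\pf)$. By \eqref{transition}, its restriction to $H^1(S\setminus\{0\},W_n\cO^\pf)=L_n$ is $\pm\gamma[z]^{-j}$.

Let $U=\Gr_\mu\cup\Gr_\lambda$, with open immersion $\jmath\colon U\to X$. The Artin--Schreier--Witt and localization boundary maps produce an invariant class in $H^3_{\Gr_\lambda}(U,\Z/p^n)$. By Section \ref{secperv}, it comes from an equivariant extension $\cQ_U$ on $U$. The object $({}^pH^0\jmath_!\cQ_U)_{\ge\lambda}\in\cC$ restricts to $\cQ_U$. By Lemma \ref{weights} it is an element of $E_n$, and its class is $\pm\gamma[z]^{-j}$.
\end{proof}

\begin{rmrk}
The map $z\mapsto1-t/z$ in \eqref{transition} is the unipotent part of the Abel--Jacobi map of $\mathbb{P}^1$ with modulus $m[0]$. So the classes constructed above are those of the geometric class field theory of Rosenlicht and Serre \cite{Se}.
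\end{rmrk}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem \ref{galois}]
By Artin--Schreier--Witt theory, the characters $\Gamma\to\Z/p^n$ correspond bijectively to the finite sums $\sum_{j>0,\,p\nmid j}\gamma_j[z]^{-j}$ with $\gamma_j\in W_n(k)$. By the Schmid--Witt formula, the Swan conductor of a nontrivial character is the maximum of $jp^{n-1-v(\gamma_j)}$ over the nonzero $\gamma_j$; see \cite{Br,KW}. Proposition \ref{image} therefore identifies $E_n$ with the group of characters which are trivial on $\Gamma^m$. These identifications are compatible with the inclusions $\Z/p^n\to\Z/p^{n+1}$, so Pontryagin duality gives the description of $A_{\mu\lambda}$. Such a character of exact order $p^n$ exists if and only if $p^{n-1}<m$, which gives the exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noflat}]
If $p\Lambda=0$, take the base change of $M_G$. If $G$ is a torus, take the dual torus.

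Conversely, suppose that (i) holds, that $p\Lambda\ne0$, and that $G$ is not a torus. Condition (i) passes to quotients of $\Lambda$. So we may assume that $\Lambda$ is a finite local ring in which $p\neq0$. Then $\cO(M)$ is a free $\Lambda$-module, and it is the union of its finitely generated subcomodules. The ring of $\Lambda$-linear endomorphisms of the forgetful functor on $\Rep_\Lambda(M)$ is thus $\Hom_\Lambda(\cO(M),\Lambda)$. This is a product of copies of $\Lambda$, so it is flat. By Theorem \ref{main} the same ring is $A_G\otimes_{\Z_p}\Lambda$. Hence every direct summand $A_{\mu\lambda}\otimes\Lambda$ is flat, and therefore free, over the artinian local ring $\Lambda$.

Choose a simple root $\alpha$. Choose a dominant $\lambda$ with $\langle\alpha,\lambda\rangle=0$ and $\langle\beta,\lambda\rangle\ge3$ for the other simple roots $\beta$. Then $\mu=\lambda+\alpha^\vee$ is dominant and $\langle\alpha,\mu\rangle=2$. By Theorem \ref{galois}, $A_{\mu\lambda}$ is nonzero and killed by $p$. So $A_{\mu\lambda}\otimes\Lambda$ is a nonzero free $\Lambda$-module killed by $p$, which is a contradiction.
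\end{proof}

\end{document}
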